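\documentclass[11pt]{article}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\rmod}{Rmod}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Char}{char}
\newcommand{\m}{\mathfrak m}
\newcommand{\Abar}{\overline A}

\title{Milnor Number and Modality in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to logarithmic factors in general and exactly in large characteristic, how large the Milnor number $\mu$ of an isolated hypersurface singularity of right modality $r$ can be in characteristic $p>0$. In any number of variables we prove $\mu=O\bigl(p(r+1)\log^2(r+2)\bigr)$ with an absolute constant. The previous bound was $p^{2+\sqrt[3]{6r}}(r+1)$. For each $r\ge1$ and all sufficiently large $p$, the maximum is $(r+2)p-4$, and only hyperbolic singularities attain it. The proofs use a result valid in every characteristic, including zero: the Hilbert function of the Milnor algebra is at most $73(r+1)$ in every degree.
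\end{abstract}

\section{Introduction}\label{sec:introduction}

Over the complex numbers, modality does not bound the Milnor number, since every $A_k$ is simple. In characteristic $p>0$, Greuel--Nguyen found that there are only finitely many right simple singularities \cite{GN}. This led to the conjecture that right modality tends to infinity with the Milnor number; see \cite[Conjecture~4.6]{Greuel}. Quantitatively, the problem is to find
\[
M(p,r)=\sup\{\mu(f)\mid \rmod(f)\le r\},
\]
where $f$ runs over isolated germs in any number of variables over algebraically closed fields of characteristic $p$. This number says where the classification in modality $r$ ends.

Nguyen obtained $M(p,2)\le4p$ from his tables of unimodal and bimodal germs \cite{Nguyen2019}. Svoray recently proved the conjecture, with the bound
\[
M(p,r)\le p^{\,2+\sqrt[3]{6r}}(r+1)
\]
of \cite[Theorem~1.2]{Svoray}. His moduli are obtained by adding $p$-th powers to $f$. In $n$ variables there may be only about $\mu/p^n$ of these, so they cannot give a bound that is linear in $p$.

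We show that the growth is linear in $p$ and almost linear in $r$. Throughout, put
\[
L(r)=\log_2(8r+8).
\]

\begin{theorem}[Uniform bound]\label{thm:intro-uniform}
Let $f$ be an isolated germ, in any number of variables, over an algebraically closed field of characteristic $p>0$. If $\rmod(f)\le r$, then
\[
\mu(f)\le1050\,p\,(r+1)\,L(r)^2 .
\]
\end{theorem}

For $r\ge1$ the germ $x^{(r+1)p-1}$ has right modality $r$ \cite{Nguyen2014}. Hence $M(p,r)=p\,r^{1+o(1)}$ as $r\to\infty$, uniformly in $p$. We have not tried to optimize the constant. In large characteristic we obtain the exact value. Call a germ \emph{hyperbolic} if, after a nonsingular quadratic form is split off, it is a germ in three variables with $3$-jet $xyz$ in suitable coordinates.

\begin{theorem}[The maximal Milnor number]\label{thm:intro-exact}
For every $r\ge1$ there is a constant $C_r\ge0$ with the following properties. Let $f$ be an isolated germ in characteristic $p>0$ with $\rmod(f)\le r$.
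\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $f$ is hyperbolic, then $\mu(f)\le(r+2)p-4$. For $p\ge5$, the germ $xyz+x^{p-1}+y^{p-1}+z^{rp-1}$ has right modality $r$ and attains this bound.
\item If $f$ is not hyperbolic, then $\mu(f)\le(r+1)p+C_r$.
\end{enumerate}
In particular, $M(p,r)=(r+2)p-4$ for every prime $p\ge C_r+5$.
\end{theorem}

Both theorems rest on a restriction on the Milnor algebra $A_f$, which also applies to complex singularities. We write $\m$ for the maximal ideal and $c(f)$ for the corank of the Hessian at the origin.

\begin{theorem}[Width of the Milnor algebra]\label{thm:intro-width}
Let $f$ be an isolated germ over an algebraically closed field of any characteristic, with $\rmod(f)\le r$. Then:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $c(f)\le L(r)$;
\item $\dim\m^dA_f/\m^{d+1}A_f\le73(r+1)$ for every $d\ge0$;
\item if $c(f)>0$, then $\dim A_f/yA_f\le520\,c(f)\,(r+1)\,L(r)$ for some $y\in\m$.
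\end{enumerate}
\end{theorem}

The moduli that the $p$-th powers miss are visible for $f=g(x)+y^M$ with $p\nmid M$. Small perturbations $y^ph(x,y^p)$ preserve the Milnor number, and they give about $\mu/p$ parameters. A general germ has no such product structure. As a substitute for $\partial/\partial y$, we use vector fields that annihilate $f$ modulo a $p$-th power. A Cartier operator bounds their rank on a quotient of $A_f$, and a dimension count turns this loss of rank into moduli.

Two questions remain open. We do not know whether the logarithms in Theorem~\ref{thm:intro-uniform} can be removed, and in particular whether $M(p,r)\le(r+2)p$ always holds. Also, our proof of Theorem~\ref{thm:intro-exact} gives no value for $C_r$.

\medskip
\textbf{Organization.} Section~\ref{sec:width} contains a tangent-space test for modality and the proof of Theorem~\ref{thm:intro-width}. In Section~\ref{sec:symmetries} we study approximate symmetries and prove Theorem~\ref{thm:intro-uniform}. The two parts of Theorem~\ref{thm:intro-exact} are proved in Sections~\ref{sec:hyperbolic} and~\ref{sec:large}.

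\section{Modality and the width of the Milnor algebra}\label{sec:width}

In this section, we bound the Hilbert function of the Milnor algebra. We first show that a general perturbation of order $d$ leaves a Milnor algebra with little in degrees at least $d$. Gorenstein duality then carries this information two degrees down, where the perturbation has no effect.

Let $k$ be algebraically closed. Put $R=k[[x_1,\ldots,x_n]]$ and $\Theta=\bigoplus_iR\,\partial_i$. For $f\in\m^2$, write $\Jac(f)=\langle\partial_1f,\ldots,\partial_nf\rangle$, $A_f=R/\Jac(f)$ and $\mu(f)=\dim A_f$. Dimensions of vector spaces are taken over the ground field. The germ $f$ is \emph{isolated} if $\mu(f)<\infty$, and \emph{residual} if $\Jac(f)\subseteq\m^2$. A \emph{Koszul field} of $f$ is an $R$-linear combination of the fields $(\partial_if)\partial_j-(\partial_jf)\partial_i$. Right modality is understood as in \cite{GN}.

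\begin{lemma}[Standard inputs]\label{lem:inputs}
Let $f\in\m^2$ be isolated and let $N\ge2\mu(f)$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item\label{std:mod} The jet space $\m/\m^{N+1}$ is a finite union of locally closed subsets $X_a$, invariant under the right group, with geometric quotients $\pi_a$. The jet $j^Nf$ has an open neighborhood $U$ on which $\mu\le\mu(f)$ and for which $\dim\pi_a(U\cap X_a)\le\rmod(f)$ for all $a$.
\item\label{std:sep} The tangent space of the orbit of $j^Nf$ is $\m\Jac(f)/\m^{N+1}$.
\item\label{std:split} The germ $f$ is right equivalent to the sum of a residual germ in $c(f)$ variables and a nonsingular quadratic form in the other variables. The residual germ has the same Milnor algebra and the same right modality as $f$.
\item\label{std:pmod} Assume $\Char k>0$. If $g_1,\ldots,g_l$ give a basis of $\m/\m\Jac(f)$, then $\rmod(f)$ is the dimension at $0$ of $\{t\mid\mu(f+\sum t_ig_i)=\mu(f)\}$.
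\item\label{std:koszul} The algebra $A_f$ is Gorenstein, every vector field annihilating $f$ is a Koszul field of $f$, and $\dim\m/\m\Jac(f)=\mu(f)+n-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion~\ref{std:mod} comes from the definition of modality. For it and for \ref{std:split}, see \cite{GN,GP} and \cite[Lemma~3.4]{Svoray}. Assertion~\ref{std:sep} is automatic in characteristic zero, and otherwise is \cite[Theorem~3.11 and Corollary~3.12]{Svoray}. Assertion~\ref{std:pmod} is \cite[Theorem~1.2(i)]{Svoray}. Assertion~\ref{std:koszul} holds because the partial derivatives form a regular sequence.
\end{proof}

For a linear subspace $V\subseteq\m^2$ and a germ $g$, put
\[
e_V(g)=\dim V/\bigl(V\cap\m\Jac(g)\bigr).
\]
The following test will be our only source of lower bounds for modality. It does not require the Milnor number to be constant on $f+V$.

\begin{lemma}\label{lem:test}
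Let $f$ be isolated with $\rmod(f)\le r$, let $N\ge2\mu(f)$, and let $S$ be the affine space $j^N(f+V)$. If $T\subseteq S$ is closed and irreducible and contains $j^Nf$, then a general $g\in T$ is isolated and satisfies
\[
e_V(g)\le r+\codim_ST .
\]
In particular, $e_V(g)\le r$ for general $g\in f+V$.
\end{lemma}

\begin{proof}
A dense open subset $T^\circ$ of $T$ lies in one of the sets $U\cap X_a$. The fiber of $\pi_a|_{T^\circ}$ through $g\in T^\circ$ has dimension at least $\dim T-r$ at $g$. With its reduced structure, it lies both in $S$ and in the orbit of $g$. By Lemma~\ref{lem:inputs}\ref{std:sep}, its tangent space lies in $j^NV\cap j^N(\m\Jac(g))$. Since $\m^{N+1}\subseteq\m\Jac(g)$, this intersection has dimension $\dim S-e_V(g)$.
\end{proof}

\begin{lemma}\label{lem:corank}
If $f$ is isolated and residual and $\rmod(f)\le r$, then $2^n\le8(r+1)$.
\end{lemma}

\begin{proof}
A general $g\in f+\m^3$ is residual, so $\mu(g)\ge2^n$. Lemma~\ref{lem:test} gives
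\[
r\ge\dim\m^3A_g\ge2^n-\binom{n+2}2 .
\]
The right side equals $1$ for $n=4$ and is at least $\frac{11}{32}2^n$ for $n\ge5$. For $n\le3$ there is nothing to prove.
\end{proof}

The next lemma uses a double count of the kind introduced by Sperner \cite{Sperner}.

\begin{lemma}\label{lem:shadow}
For every ideal $\mathfrak b\subseteq R$ of finite colength, $\dim R/\m\mathfrak b\le5\dim R/\mathfrak b+2^n$.
\end{lemma}

\begin{proof}
For a local monomial order we have $\init(\m\mathfrak b)\supseteq\m\init(\mathfrak b)$, so we may assume that $\mathfrak b$ is monomial. Let $\Sigma_d$ and $\Sigma'_d$ be the sets of monomials of degree $d$ outside $\mathfrak b$ and outside $\m\mathfrak b$. If $x^u\in\Sigma'_d$ and $u_i>0$, then $x^u/x_i\in\Sigma_{d-1}$. Therefore, for $d\ge1$,
\[
d\,|\Sigma'_d|=\sum_{x^u\in\Sigma'_d}\sum_iu_i
\le\sum_{x^v\in\Sigma_{d-1}}\sum_i(v_i+1)=(n+d-1)\,|\Sigma_{d-1}| .
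\]
Thus $|\Sigma'_d|\le5|\Sigma_{d-1}|$ for $d>n/4$. Since $\sum_u5^{-|u|}=(5/4)^n$, there are at most $5^{n/4}(5/4)^n\le2^n$ monomials of degree at most $n/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-width}]
By Lemma~\ref{lem:inputs}\ref{std:split}, we may assume that $f$ is residual and $n=c(f)\ge1$. Assertion (i) is Lemma~\ref{lem:corank}.

For (ii), let $g\in f+\m^{d+2}$ be general and put $v_j=\dim\m^jA_g$. Lemma~\ref{lem:test} gives $v_{d+2}\le r$. Since $A_g$ is Gorenstein, the ideal $\mathfrak b_j=(\Jac(g):\m^j)$ has colength $v_j$. As $\m\mathfrak b_{j+1}\subseteq\mathfrak b_j$, Lemma~\ref{lem:shadow} gives $v_j\le5v_{j+1}+2^n$. Hence
\[
v_d\le25r+6\cdot2^n\le73(r+1).
\]
The ideals $\Jac(f)$ and $\Jac(g)$ agree modulo $\m^{d+1}$, so $\dim\m^dA_f/\m^{d+1}A_f\le v_d$.

For (iii), let $G$ be the associated graded ring of $A_f$, let $y$ be a general linear form, and put $W=73(r+1)$. Fix $d\ge1$ with $G_d\ne0$ and write the Macaulay expansion
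\[
\dim G_d=\sum_{i=i_0}^d\binom{i+a_i}i,\qquad n-1\ge a_d\ge\cdots\ge a_{i_0}\ge0,\quad i_0\ge1 .
\]
Put $t_i=\binom{i+a_i-1}i$ for $i\ge i_0$ and $t_i=0$ for $i<i_0$. Green's hyperplane restriction theorem, valid over any infinite field, states that $\dim(G/yG)_d\le\sum_{i=1}^dt_i$; see \cite{Green} or \cite[Theorem~4.2.12]{BH}. The $t_i$ are nondecreasing in $i$, and $t_i\le\frac ni\binom{i+a_i}i$ for $i\ge i_0$. Therefore
\[
\dim(G/yG)_d\le2\sum_{i>d/2}t_i\le\frac{4nW}d .
\]
If $d\ge W$, then $\dim G_d\le d$ forces $a_d=0$, and all $t_i$ vanish. Since $1+\ln W\le1.77\,L(r)$, we obtain
\[
\dim A_f/yA_f\le\dim G/yG\le1+4nW(1+\ln W)\le520\,n(r+1)L(r).\qedhere
\]
\end{proof}

\section{Approximate symmetries and the uniform bound}\label{sec:symmetries}

In this section, we assume $\Char k=p>0$ and bound the layers that the powers of a $p$-th power cut out of the Milnor algebra. Summing over logarithmically many layers will give Theorem~\ref{thm:intro-uniform}.

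\begin{theorem}\label{thm:layer}
Let $f\in\m^2$ be isolated with $\rmod(f)\le r$, and let $w\in\m$ be a nonzero $p$-th power. Then
\[
\dim w^2A_f/w^3A_f\le(p+1)(n+2)\,r .
\]
\end{theorem}

Fix $f$ and $w$ as in the theorem. Put $J=\Jac(f)$, $\mathfrak j=J+wR$ and $\Abar=R/\mathfrak j$. The approximate symmetries of $f$ form the modules
\[
\Theta_j=\{\xi\in\Theta\mid\xi(f)\in w^jR\},\qquad j=1,2 .
\]
Since every derivation kills $w$, each $\Theta_j$ is closed under $\xi\mapsto\xi^p$. The formula $\xi(\partial_if)=\partial_i(\xi f)-[\partial_i,\xi](f)$ shows that every $\xi\in\Theta_1$ preserves $\mathfrak j$, and hence acts on $\Abar$. For $h\in R$ define
\[
\alpha_h:\Theta_1\to R,\qquad\alpha_h(\xi)=\frac{\xi(f+wh)}w=\frac{\xi(f)}w+\xi(h).
\]
The image of $\alpha_h$ is the ideal $(\Jac(f+wh):w)$.

Let $H$ be the quotient of $\Theta_1$ by the sum of $w\Theta$ and the Koszul fields of $f$. These fields have coefficients in $\mathfrak j$. Thus every element of $H$ defines a derivation $R\to\Abar$, and $\alpha_h$ induces a map $\bar\alpha_h:H\to\Abar$. By Lemma~\ref{lem:inputs}\ref{std:koszul}, $\alpha_0$ induces an isomorphism $H\cong(J:w)/J$. Hence $\dim H=\dim\Abar$, so the kernel and cokernel of $\bar\alpha_h$ have equal dimension. It follows that
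\begin{equation}\label{eq:kernel}
\dim\ker\bar\alpha_h\le\dim R/(\Jac(f+wh):w)\le e_{wR}(f+wh).
\end{equation}

Let $K\subseteq H$ be the image of $\Theta_2$, and let $\rho$ be the largest rank of an element of $K$, regarded as a $k$-linear map $R\to\Abar$. We bound $\rho$ from below and from above.

\begin{lemma}\label{lem:lower}
We have $\rho\ge\dim K-r$.
\end{lemma}

\begin{proof}
Take $N\ge2\mu(f)+\ord(w)$. The map $h\mapsto j^N(f+wh)$ identifies $R/\m^{N+1-\ord(w)}$ with $S=j^N(f+wR)$. Every derivation $R\to\Abar$ vanishes on $\m^{N+1-\ord(w)}$. Let $K^\circ\subseteq K$ be the open set of elements of rank $\rho$, and put
\[
Z=\{(\eta,h)\in K^\circ\times S\mid\eta(h)=0\text{ in }\Abar\}.
\]
This is a vector bundle over $K^\circ$, so it is irreducible of dimension $\dim K+\dim S-\rho$. The closure $T$ of its image in $S$ contains the point $h=0$. The fiber of $Z$ over a general $h\in T$ has dimension $\dim K-\rho+\codim_ST$. This fiber lies in $\ker\bar\alpha_h$, because $\bar\alpha_h(\eta)=\eta(h)$ for $\eta\in K$. By \eqref{eq:kernel} and Lemma~\ref{lem:test}, its dimension is at most $r+\codim_ST$.
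\end{proof}

Apply Lemma~\ref{lem:test} to $V=wR$ and to $V=w^2R$. It gives $z\in R$ such that $f+wz$ is isolated and both ideals
\[
\mathfrak a_j=(\Jac(f+w^jz):w^j),\qquad j=1,2,
\]
have colength at most $r$. Fix $\eta\in\Theta_2$ whose class in $K$ has rank $\rho$, and let $\pi\in\Abar$ be the class of $\eta(z)$.

\begin{lemma}\label{lem:upper}
We have $\rho\le\dim\pi\Abar+nr-\frac1p\dim\pi^{p+1}\Abar$.
\end{lemma}

\begin{proof}
For $\xi\in\Theta_1$, the field $\alpha_z(\xi)\eta-\alpha_z(\eta)\xi$ annihilates $f+wz$. It is therefore a Koszul field of $f+wz$, and its coefficients lie in $\mathfrak j$. Since $\alpha_z(\eta)$ has class $\pi$, we get
\begin{equation}\label{eq:rank-one}
\alpha_z(\xi)\,\eta(h)=\pi\,\xi(h)\quad\text{in }\Abar,\qquad\xi\in\Theta_1,\ h\in R .
\end{equation}

Let $\mathfrak i\subseteq\Abar$ be the ideal generated by $\eta(x_1),\ldots,\eta(x_n)$. It contains the image of $\eta$, and in particular it contains $\pi$. By \eqref{eq:rank-one}, the module $\mathfrak i/\pi\Abar$ is killed by $\alpha_z(\Theta_1)=\mathfrak a_1$. It has $n$ generators, so
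\begin{equation}\label{eq:ideal}
\dim\mathfrak i\le\dim\pi\Abar+nr .
\end{equation}

Now consider the $k$-linear operator
\[
\mathcal C:\Abar\to\Abar,\qquad\mathcal C(\psi)=\pi\,\eta^{p-1}(\psi)-\eta^p(z)\,\psi .
\]
Since $\eta^p\in\Theta_2$, the class of $\alpha_z(\eta^p)$ is $\eta^p(z)$. Equation~\eqref{eq:rank-one} with $\xi=\eta^p$ therefore says that $\mathcal C$ vanishes on the image of $\eta$. Hence $\rho\le\dim\mathfrak i-\dim\mathcal C(\mathfrak i)$.

The $(p-1)$-fold commutator of $\eta^{p-1}$ with multiplication by $z$ is multiplication by $(p-1)!\,\pi^{p-1}=-\pi^{p-1}$. Expanding the corresponding commutator of $\mathcal C$ and using $\binom{p-1}i\equiv(-1)^i\pmod p$, we find
\[
\sum_{i=0}^{p-1}z^{p-1-i}\,\mathcal C(z^i\psi)=-\pi^p\psi .
\]
Taking $\psi\in\pi\Abar$ shows that $\pi^{p+1}\Abar\subseteq\sum_{i<p}z^i\,\mathcal C(\mathfrak i)$. Thus $\dim\mathcal C(\mathfrak i)\ge\frac1p\dim\pi^{p+1}\Abar$, and \eqref{eq:ideal} finishes the proof.
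\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:layer}]
The ideal $\mathfrak k=\{\zeta(z)\mid\zeta\in K\}$ of $\Abar$ contains $\pi\Abar$ and has dimension at most $\dim K$. Hence the numbers
\[
\varepsilon=\dim K-\dim\pi\Abar,\qquad\varepsilon'=\tfrac1p\dim\pi^{p+1}\Abar
\]
are nonnegative. Lemmas~\ref{lem:lower} and~\ref{lem:upper} give $\varepsilon+\varepsilon'\le(n+1)r$.

The layer $w^2A_f/w^3A_f$ is isomorphic to $B=R/\bigl((J:w^2)+wR\bigr)$, which is a quotient of $\Abar$. Every element of $\mathfrak a_2$ has the form $\zeta(f)/w^2+\zeta(z)$ with $\zeta\in\Theta_2$, and the first summand lies in $(J:w^2)$. Therefore $B/\mathfrak kB$ is a quotient of $R/\mathfrak a_2$, and $\dim B/\pi B\le r+\varepsilon$. Consequently
\[
\dim B\le(p+1)\dim B/\pi B+\dim\pi^{p+1}B\le(p+1)(r+\varepsilon)+p\varepsilon',
\]
which is at most $(p+1)(n+2)r$.
\end{proof}

\begin{remark}
The operator $\mathcal C$ is modeled on Cartier's formula $\eta^{p-1}(\omega(\eta))-\omega(\eta^p)$ for a closed $1$-form $\omega$. Lemma~\ref{lem:lower} counts one incidence variety through its two projections, as in Pyasetskii's comparison of the orbits of a representation with those of its dual \cite{Pyasetskii}.
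\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:intro-uniform}]
We may assume that $f$ is residual and $n\ge1$. Write $A=A_f$ and choose a linear form $y\ne0$ as in Theorem~\ref{thm:intro-width}(iii). Adding $p$-th powers does not change the Jacobian ideal. As in \cite[Proposition~3.17]{Svoray}, Lemma~\ref{lem:test} therefore shows that $y^p,y^{2p},\ldots,y^{(r+1)p}$ are linearly dependent in $A$. Hence $y^{(r+1)p}A=0$.

Put $w_i=y^{2^ip}$ and $s=\lfloor\log_2(r+1)\rfloor$, so that $w_s^2A=0$. Multiplication by $w_i$ maps $w_i^2A/w_i^3A$ onto $w_i^3A/w_i^4A$, and $w_i^4=w_{i+1}^2$. Theorem~\ref{thm:layer} gives
\begin{align*}
\mu(f)&=\dim A/y^{2p}A+\sum_{i<s}\dim w_i^2A/w_i^4A\\
&\le1040\,p\,n(r+1)L(r)+2s(p+1)(n+2)r\\
&\le1050\,p\,n(r+1)L(r).
\end{align*}
Finally, $n\le L(r)$ by Lemma~\ref{lem:corank}.
\end{proof}

\section{Hyperbolic singularities}\label{sec:hyperbolic}

In this section, we prove Theorem~\ref{thm:intro-exact}(i). Let $\Char k=p>0$, and let $f\in k[[x,y,z]]$ be isolated with $3$-jet $xyz$. A monomial of degree $d\ge4$ that is not a pure power lies in $\m^{d-2}\langle yz,zx,xy\rangle$. Such monomials can be removed degree by degree, so we may assume
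\[
f=xyz+\alpha(x)+\beta(y)+\gamma(z),
\]
with $\alpha,\beta,\gamma$ of order at least four. Let $a-1$, $b-1$, $c-1$ be the orders of $\alpha'$, $\beta'$, $\gamma'$. They are finite because $f$ is isolated. Moreover $a,b,c\ge4$ and $p\nmid abc$.

\begin{proposition}\label{prop:hyperbolic}
We have $\mu(f)=a+b+c-1$ and
\[
\rmod(f)\ge1+\lfloor a/p\rfloor+\lfloor b/p\rfloor+\lfloor c/p\rfloor .
\]
Equality holds for $f=xyz+x^a+y^b+z^c$.
\end{proposition}

\begin{proof}
Let $V$ be spanned by $xyz$ and by those $x^i$ $(0<i<a)$, $y^i$ $(0<i<b)$, $z^i$ $(0<i<c)$ for which $p\mid i$. A general $g\in f+V$ has partial derivatives
\[
\lambda yz+\alpha'(x),\qquad\lambda zx+\beta'(y),\qquad\lambda xy+\gamma'(z),
\]
with $\lambda\ne0$. Let $\mathfrak q$ be generated by $x^2y$ and its five permutations. Then $\mathfrak q\subseteq\m\Jac(g)+\m\mathfrak q$, so $\mathfrak q\subseteq\m\Jac(g)$ by Nakayama's lemma. Modulo $\mathfrak q$, the space $\m\Jac(g)$ is the sum of $\langle x^{a+1},y^{b+1},z^{c+1}\rangle$ and the span of $\lambda xyz+x\alpha'$, $\lambda xyz+y\beta'$ and $\lambda xyz+z\gamma'$. Hence $\m/\m\Jac(g)$ has the basis
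\begin{equation}\label{eq:basis}
x,\ldots,x^{a-1},\quad y,\ldots,y^{b-1},\quad z,\ldots,z^{c-1},\quad xy,\ yz,\ zx,\ xyz .
\end{equation}
This also applies to $g=f$, so $\mu(f)=a+b+c-1$ by Lemma~\ref{lem:inputs}\ref{std:koszul}. Since $e_V(g)=\dim V$, Lemma~\ref{lem:test} gives the inequality.

Now let $f=xyz+x^a+y^b+z^c$ and put $\mu=\mu(f)$. By Lemma~\ref{lem:inputs}\ref{std:pmod}, it suffices to show that every formal arc through $0$ in the $\mu$-constant stratum of the unfolding with basis \eqref{eq:basis} lies in $f+V$. Such an arc is a polynomial $F$ over $k[[t]]$. We work over the completed algebraic closure of $k((t))$. Since $k[[t,x,y,z]]/\Jac(F)$ is free of rank $\mu$ over $k[[t]]$, the polynomial $F$ has exactly one critical point in the open unit polydisc, and this point has Milnor number $\mu$.

A small translation removes the terms $xy$, $yz$, $zx$. Thus $F=\lambda xyz+\alpha(x)+\beta(y)+\gamma(z)$, where $|\lambda|=1$ and $\alpha,\beta,\gamma$ now denote monic polynomials reducing to $x^a,y^b,z^c$. Let $\varrho<1$ be the largest absolute value of a root of $\alpha'$, $\beta'$ or $\gamma'$. If $\varrho=0$, then the new origin is critical. The translation was therefore trivial, and $F$ lies in $f+V$.

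Suppose that $\varrho>0$, and by symmetry that $\gamma'$ has a root of absolute value $\varrho$. For $|z|>\varrho^{3/2}$, the equations
\begin{equation}\label{eq:fixed}
x=-\frac{\beta'(y)}{\lambda z},\qquad y=-\frac{\alpha'(x)}{\lambda z}
\end{equation}
describe the fixed point of a contraction of the polydisc $|x|,|y|\le\varrho$. The solution $x(z),y(z)$ consists of power series in $1/z$ without constant term. The zeros of
\[
q(z)=\gamma'(z)+\lambda\,x(z)y(z)
\]
in the annulus $\varrho^{3/2}<|z|<1$ give critical points of $F$, with Milnor number equal to the order of the zero. The dominant monomial of $q$ has exponent $c-1$ for $|z|$ near $1$, and a smaller exponent for $|z|<\varrho$. So $q$ has a zero with $|z|\ge\varrho$. This zero is unique and has order $\mu$. For $\varrho^{3/2}<|z|<\varrho$, the dominant exponent of $q$, and hence of $x(z)y(z)$, is therefore $c-1-\mu=-(a+b)$.

Take a general radius in this range, and let $-i$ and $-j$ be the dominant exponents of $x(z)$ and $y(z)$. Let $i'\le a-1$ be the number of roots of $\alpha'$ smaller in absolute value than $x(z)$, and define $j'\le b-1$ similarly from $\beta'$ and $y(z)$. Then \eqref{eq:fixed} gives $i=1+jj'$ and $j=1+ii'$. One of $i',j'$ must vanish, so $i+j\le1+\max\{a,b\}<a+b$. This is a contradiction.
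\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-exact}\textup{(i)}]
If $\rmod(f)\le r$, Proposition~\ref{prop:hyperbolic} gives $a+b+c\le p(r-1)+3(p-1)$. Thus $\mu(f)\le(r+2)p-4$. For the example, take $a=b=p-1$ and $c=rp-1$.
\end{proof}

\section{The maximal Milnor number in large characteristic}\label{sec:large}

In this section, we prove Theorem~\ref{thm:intro-exact}(ii). A sequence of counterexamples has a non-isolated limit in characteristic zero, and we first show that this limit is transversally Morse. We then count moduli along the polar branches of the sequence. The count gives the desired bound unless the limit has two independent diagonal symmetries, and these force the $3$-jet $xyz$. We begin with this last point.

\begin{lemma}\label{lem:torus}
Let $K$ be algebraically closed of characteristic zero, and let $F\in\m^3\subseteq K[[x_1,\ldots,x_n]]$ have a one-dimensional critical locus. Assume that the Hessian of $F$ has rank $n-1$ at the generic point of every branch of this locus. If $F$ is annihilated by a field $\zeta\in\m\Theta$ whose linear part has two $\mathbb Q$-linearly independent eigenvalues, then $n=3$ and $F$ has $3$-jet $x_1x_2x_3$ in suitable coordinates.
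\end{lemma}

\begin{proof}
The semisimple part of $\zeta$ also annihilates $F$, and it equals $\sum\theta_ix_i\partial_i$ in suitable formal coordinates; see \cite{Saito}. Applying a suitable $\mathbb Q$-linear map $K\to\mathbb Q^2$ to the $\theta_i$, we get weights $w_i$ that span $\mathbb Q^2$ and for which every monomial of $F$ has weight zero.

The two corresponding diagonal fields annihilate $F$. Their exterior product is thus a $2$-cycle of the Koszul complex of $\partial_1F,\ldots,\partial_nF$. Since $\Jac(F)$ has grade $n-1$, this cycle is a boundary \cite[Theorem~1.6.17]{BH}. Hence $x_ix_j\in\Jac(F)$ whenever $w_i$ and $w_j$ are linearly independent. Comparing degrees and weights, $x_ix_j$ is then a linear combination of the quadrics $\partial_lF_3$ with $w_l=-w_i-w_j$, where $F_3$ is the cubic part of $F$.

In particular, three of the weights are pairwise independent. Every other nonzero weight is independent of at least two of these three. So if $n'$ variables have nonzero weight, at least $2n'-3$ distinct monomials lie in the span of $n'$ quadrics. Hence $n'=3$. After renumbering, $w_1+w_2+w_3=0$, and $F$ is a series in $x_1x_2x_3,x_4,\ldots,x_n$ in which the term $x_1x_2x_3$ occurs. The $x_1$-axis is then critical, and the Hessian has rank two along it. Therefore $n=3$.
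\end{proof}

Suppose that Theorem~\ref{thm:intro-exact}(ii) fails for some $r$. Then there are residual, non-hyperbolic isolated germs $f_\nu$ over fields $k_\nu$ of characteristic $p_\nu$ such that
\begin{equation}\label{eq:sequence}
\rmod(f_\nu)\le r,\qquad\mu(f_\nu)-(r+1)p_\nu\longrightarrow\infty .
\end{equation}
By Lemma~\ref{lem:corank}, we may assume that the number $n\ge1$ of variables is fixed. By Theorem~\ref{thm:intro-uniform}, $p_\nu\to\infty$, so we may also assume $f_\nu\in\m^3$.

Fix a nonprincipal ultrafilter. The ultraproduct $K$ of the $k_\nu$ is algebraically closed, uncountable and of characteristic zero. Taking classes of coefficients assigns to each sequence of power series a \emph{limit} over $K$, compatibly with sums, products, derivatives and substitution. Statements about $f_\nu$, including boundedness in $\nu$, are meant for $\nu$ in a set belonging to the ultrafilter.

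Let $F$ be the limit of the $f_\nu$. By Theorem~\ref{thm:intro-width}(ii), the Hilbert function of $K[[x]]/\Jac(F)$ is bounded. Thus the critical locus $\Sigma$ of $F$ has dimension at most one. We use the local Bertini theorem in characteristic zero: a general linear combination of elements of $\m$ defines a hypersurface that is regular outside their common zero set \cite{Flenner}. Recall also that in characteristic zero a germ in $\m$ vanishes on its critical locus.

After a general linear change of coordinates, applied also to the $f_\nu$, the coordinate $y=x_n$ therefore has two properties. The restriction $F|_{y=0}$ is isolated, and on each branch of $\Sigma$ no element of $\m$ has smaller order than $y$. For a germ $G$ put
\[
I_G=\langle\partial_1G,\ldots,\partial_{n-1}G\rangle,\qquad\Delta_G=\det(\partial_i\partial_jG)_{i,j<n}.
\]

\begin{lemma}\label{lem:morse}
The function $\Delta_F$ does not vanish identically on any branch of $\Sigma$.
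\end{lemma}

\begin{proof}
Suppose that it vanishes on a branch $C$; in particular $n\ge2$. Let $\mathfrak p$ be the ideal of $C$. Let $\gamma(s)$ be the normalization of $C$, with $y\circ\gamma=s^m$ and conductor $s^\sigma K[[s]]$, and write $\ord_\gamma$ for the order along $\gamma$. Choose generators $u_1,u_2,\ldots$ of $\mathfrak p$ such that $\delta=\ord_\gamma\det(\partial_iu_j)_{i,j<n}$ is finite. Choose $t$ so large that
\[
\iota:=\frac{t-\delta}{n-1}>r+m+\sigma .
\]
Let $Q$ be a very general linear combination of the products $u_iu_j$, and put $G=F+y^tQ$. Then:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $t\le\ord_\gamma\Delta_G<\infty$;
\item the critical locus of $G$ is $C$;
\item for every $N\ge2$ and general $h\in\m^N$,
\[
\dim\frac{\m^N+\Jac(G+h)}{\m^{2N}+\Jac(G+h)}\le r .
\]
\end{enumerate}
For (a), note that $\Delta_G\equiv\Delta_F\pmod{y^t}$, and that $\Delta_G\circ\gamma\ne0$ already when $Q$ is a general multiple of $u_1^2+\cdots+u_{n-1}^2$. Assertion (b) follows from Bertini's theorem and the equality $G|_{y=0}=F|_{y=0}$. The dimension in (c) is a difference of ranks of two finite matrices, with entries affine-linear in the coefficients of $Q$ and $h$. Generic ranks pass to the ultraproduct. For $f_\nu$, the generic difference is at most $r$ by Lemma~\ref{lem:test}, applied to the span of $\m^N$ and representatives of the $y^tu_iu_j$. Since $K$ is uncountable, one $Q$ works for all $N$.

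We claim that if $\xi(G)=0$, then every coefficient of $\xi$ has order at least $\iota$ along $\gamma$. Differentiating $\xi(G)=0$ shows that $\xi\circ\gamma$ lies in the kernel of the Hessian of $G$. By (a), this kernel is spanned by $\gamma'$. So it suffices to treat the coefficient $a=\xi(y)$. The ideal $I_G$ is a complete intersection of dimension one, and hence is unmixed. By (a), it agrees with $\mathfrak p$ after localization at $\mathfrak p$. By (b), $\partial_nG$ is a unit at its other minimal primes. Since $a\,\partial_nG\in I_G$, we get $a\mathfrak p\subseteq I_G$. Write $au_j=\sum_{l<n}c_{jl}\partial_lG$, apply $\partial_i$ for $i<n$, restrict to $\gamma$ and take determinants. This gives $(n-1)\ord_\gamma a+\delta\ge\ord_\gamma\Delta_G\ge t$, which proves the claim.

By the Artin--Rees lemma, there is $N_0$ with $\m^{N-1}\cap\Jac(G)\subseteq\m^{N-N_0}\Jac(G)$ for all $N\ge N_0$. Take $N\ge N_0+\iota$ and $h$ as in (c). If $\xi(G+h)\in\m^N$, then $\xi(G)\in\m^{N-1}$. Hence $\xi$ is the sum of a field annihilating $G$ and a field in $\m^{N-N_0}\Theta$. Since $\xi(G)$ vanishes on $C$, we get
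\[
\ord_\gamma\xi(G+h)=\ord_\gamma\xi(h)\ge(N-1)m+\iota .
\]
Elements of $\m^{2N}$ satisfy the same bound. On the other hand, every integer at least $Nm+\sigma$ is the order of an element of $\m^N$. Thus the dimension in (c) is at least $\iota-m-\sigma>r$, a contradiction.
\end{proof}

\begin{remark}
Germs with a one-dimensional critical locus of transversal type $A_1$ are familiar as limits of series of complex singularities; see Pellikaan's work on stems \cite{Pellikaan}. Lemma~\ref{lem:morse} derives this property from bounded modality in varying characteristic.
\end{remark}

We return to $f=f_\nu$ and omit $\nu$ from the notation. Put $I=I_f$ and $O=R/I$. This ring is free over $k[[y]]$ of a rank $b$ independent of $\nu$, and we may assume $p>b$. Its branches have normalizations $O_j=k[[s]]$, given by arcs $\gamma_j$ with $y\circ\gamma_j=s^{m_j}$, and multiplicities $l_j$. Since $\sum l_jm_j=b$, we may assume that the number of branches and the integers $l_j,m_j$ do not depend on $\nu$. With $e_j=\ord_{\gamma_j}\partial_nf$, we have $\mu(f)=\sum l_je_j$.

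Call $j$ \emph{long} if $e_j$ is unbounded. The limit of $\gamma_j$ is then a nonconstant arc in $\Sigma$. By the choice of $y$, we have $\gamma_j(s)=s^{m_j}v_j+\cdots$ for a vector $v_j$ with $y(v_j)=1$. By Lemma~\ref{lem:morse}, there is $\kappa\ge1$, independent of $\nu$, such that $\Delta_f$ divides $y^\kappa$ in $O_j$ for all long $j$. In particular $l_j=1$, and $O_j[1/y]$ is a direct factor of $O[1/y]$. We regard $O_j$ as a subset of $O[1/y]$ by extension by zero. Put $E_j=e_j+m_j$. The derivative of $f\circ\gamma_j$ has order $E_j-1$, so $p\nmid E_j$. Moreover,
\begin{equation}\label{eq:long}
\mu(f)-\sum_{j\text{ long}}E_j\quad\text{is bounded.}
\end{equation}

The next lemma lets us change $f$ on one long branch without moving the polar curve.

\begin{lemma}\label{lem:lift}
Let $j$ be long and $\varphi\in y^{4\kappa}O_j$. There is $P\in R$ such that $\partial_iP\in I$ for $i<n$, and such that the images of $P$ and $\partial_nP$ in $O$ are $\varphi$ and $d\varphi/dy$.
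\end{lemma}

\begin{proof}
Since $O$ is a finite flat complete intersection over $k[[y]]$, the $O$-module $\Hom_{k[[y]]}(O,k[[y]])$ has a free generator $\tau$ with $\Tr=\Delta_f\,\tau$; see \cite{SS}. For $\psi\in O_j$, the functional $a\mapsto\Tr(\psi a)$ maps $O$ into $k[[y]]$. Hence $\Delta_f\psi\in O$, and so $y^\kappa O_j\subseteq O$.

Let $e\in R$ lift the element $y^\kappa$ of $O_j$, let $\psi\in R$ lift $y^{-3\kappa}\varphi$, and put $P_0=y^\kappa e^2\psi$. Then $P_0$ has image $\varphi$. For $i<n$, the image of $\partial_iP_0$ lies in $y^{2\kappa}O_j$. By Cramer's rule, there are $a_l\in R$ with images in $y^\kappa O_j$ such that $\partial_iP_0\equiv\sum_{l<n}a_l\,\partial_i\partial_lf\pmod I$ for all $i<n$. Put
\[
P=P_0-\sum_{l<n}a_l\,\partial_lf .
\]
Then $P$ has image $\varphi$, and $\partial_iP\in I$ for $i<n$. Modulo $I$, the derivative $\partial_nP$ lies in the ideal generated by $e$ and the $a_l$, so its image lies in $O_j$. By the chain rule, this image is $d\varphi/dy$.
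\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-exact}\textup{(ii)}]
Consider the pairs $(j,d)$ in which $j$ is long and $d$ is either $E_j$ or a positive multiple of $p$ smaller than $E_j$. In $O_j$ write $s^d=y^{d'}\varphi$, where $d'=\lfloor d/m_j\rfloor-4\kappa$. Put $P_{j,d}=y^{d'}P$, with $P$ given by Lemma~\ref{lem:lift} for $\varphi$. Let $V$ be the span of the $P_{j,d}$. Their images in $O$ are linearly independent, so
\[
\dim V=\sum_{j\text{ long}}\bigl(\lfloor E_j/p\rfloor+1\bigr)\ge\frac1p\sum_{j\text{ long}}E_j .
\]
The smallest of the exponents $d'$ is unbounded. Hence $V\subseteq\m^2$, and every sequence of elements of $V$ has limit zero.

Let $g\in f+V$ be general. Since $\partial_iP_{j,d}\in\m I$ for $i<n$, we have $I_g=I$. The terms with $p\mid d$ do not change the image of $\partial_nf$ in $O$, and $P_{j,E_j}$ changes it by a multiple of $s^{e_j}\in O_j$. Thus $\ord_{\gamma_j}\partial_ng=e_j$ for all long $j$.

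If $\dim(V\cap\m\Jac(g))\le1$, then Lemma~\ref{lem:test} gives $\sum_{j\text{ long}}E_j\le(r+1)p$. This contradicts \eqref{eq:sequence} and \eqref{eq:long}. So this intersection has dimension at least two.

Suppose that $\xi\in\m\Theta$ and $\xi(g)\in V$. Along a long branch $\gamma_j$ we have $\xi(g)=\xi(y)\,\partial_ng$, which has order at least $E_j$. Thus $\xi(g)$ is a linear combination of the $P_{j,E_j}$ alone. The coefficient of $P_{j,E_j}$ is a nonzero constant times
\[
\chi_j(\xi)=y\bigl(\xi^{\mathrm{lin}}v_j\bigr),
\]
where $\xi^{\mathrm{lin}}$ is the linear part of $\xi$. Hence there are two long indices, say $1$ and $2$, and fields $\xi_1,\xi_2\in\m\Theta$ with $\xi_i(g)\in V$ and $\chi_j(\xi_i)=\delta_{ij}$ for $i,j\in\{1,2\}$.

Pass to the limit, keeping the same notation. Then $\xi_1$ and $\xi_2$ annihilate $F$. Along the limit of $\gamma_j$ they lie in the kernel of the Hessian of $F$, so by Lemma~\ref{lem:morse} they are tangent to this arc. Hence $v_j$ is an eigenvector of $\xi_i^{\mathrm{lin}}$ with eigenvalue $\delta_{ij}$. The linear part of $\xi_1+\sqrt2\,\xi_2$ therefore has the eigenvalues $1$ and $\sqrt2$. By Lemma~\ref{lem:torus}, $n=3$ and the cubic part of $F$ is a product of three independent linear forms. The same then holds for $f_\nu$, contrary to the assumption that $f_\nu$ is not hyperbolic.
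\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay Rings}, revised edition, Cambridge University Press, 1998.

\bibitem{Flenner} H.~Flenner, \emph{Die S\"atze von Bertini f\"ur lokale Ringe}, Math. Ann. \textbf{229} (1977), 97--111.

\bibitem{Green} M.~Green, \emph{Restrictions of linear series to hyperplanes, and some results of Macaulay and Gotzmann}, in: Algebraic Curves and Projective Geometry, Lecture Notes in Math. \textbf{1389}, Springer, 1989, 76--86.

\bibitem{Greuel} G.-M.~Greuel, \emph{Hypersurface singularities in any characteristic}, arXiv:2602.02042.

\bibitem{GN} G.-M.~Greuel and H.~D.~Nguyen, \emph{Right simple singularities in positive characteristic}, J. Reine Angew. Math. \textbf{712} (2016), 81--106.

\bibitem{GP} G.-M.~Greuel and G.~Pfister, \emph{The splitting lemma in any characteristic}, J. Algebra (2026).

\bibitem{Nguyen2014} H.~D.~Nguyen, \emph{The right classification of univariate power series in positive characteristic}, J. Singul. \textbf{10} (2014), 235--249.

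\bibitem{Nguyen2019} H.~D.~Nguyen, \emph{Right unimodal and bimodal singularities in positive characteristic}, Int. Math. Res. Not. (2019); arXiv:1507.03554.

\bibitem{Pellikaan} R.~Pellikaan, \emph{On hypersurface singularities which are stems}, Compositio Math. \textbf{71} (1989), 229--240.

\bibitem{Pyasetskii} V.~S.~Pyasetskii, \emph{Linear Lie groups acting with finitely many orbits}, Funct. Anal. Appl. \textbf{9} (1975), 351--353.

\bibitem{Saito} K.~Saito, \emph{Quasihomogene isolierte Singularit\"aten von Hyperfl\"achen}, Invent. Math. \textbf{14} (1971), 123--142.

\bibitem{SS} G.~Scheja and U.~Storch, \emph{\"Uber Spurfunktionen bei vollst\"andigen Durchschnitten}, J. Reine Angew. Math. \textbf{278/279} (1975), 174--190.

\bibitem{Sperner} E.~Sperner, \emph{\"Uber einen kombinatorischen Satz von Macaulay und seine Anwendungen auf die Theorie der Polynomideale}, Abh. Math. Sem. Univ. Hamburg \textbf{7} (1930), 149--163.

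\bibitem{Svoray} Y.~Svoray, \emph{Determinacy and modality in positive characteristic}, arXiv:2610.07092.

\end{thebibliography}

\end{document}
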